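\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RQ}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{pro}{Proposition}[section]

\allowdisplaybreaks

\begin{document}

\title{Friedlander and P\'olya inequalities for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the variational Neumann eigenvalues $0=\mu_1\le\mu_2\le\cdots$ and Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of the $p$-Laplacian in $\R^n$, for all $1<p<\infty$ and $n\ge2$. They are defined by the cohomological index or by odd images of spheres. We prove Friedlander's inequality $\mu_{k+1}\le\lambda_k$ for every $k$ on every bounded convex domain. For an arbitrary bounded open set, we prove that $\mu_2$ is smaller than the first Dirichlet eigenvalue of the ball of the same volume. This gives P\'olya's inequality $\mu_2<\lambda_1$ and answers a question of Brasco, Nitsch and Trombetti, who treated convex sets. Finally, on every $C^1$ domain having a normal line that is not a double normal, we show that $\mu_{k+\lfloor ck^{1-1/n}\rfloor}<\lambda_k$ for some $c>0$ and all large $k$.
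\end{abstract}

\section{Introduction}

The min-max principle shows that the $k$-th Neumann eigenvalue $\mu_k$ of the Laplacian on a bounded domain in $\R^n$ does not exceed the $k$-th Dirichlet eigenvalue $\lambda_k$. It is a classical and much less obvious fact that the index can be shifted. P\'olya \cite{Polya} proved $\mu_2<\lambda_1$ in the plane. Payne \cite{Payne} proved $\mu_{k+2}\le\lambda_k$ for convex planar domains, and his result was extended to higher dimensions by Aviles \cite{Aviles} and by Levine and Weinberger \cite{LW}. Friedlander \cite{Fri91} established
\begin{equation}\label{eq:F}
\mu_{k+1}\le\lambda_k,\qquad k=1,2,\ldots,
\end{equation}
without convexity, and Filonov \cite{Fil05} found a short proof of the strict inequality. Larger shifts are studied in \cite{Fil26,FG,Rohleder,SF}.

The $p$-Laplacian $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ also has Neumann and Dirichlet min-max eigenvalues, in whose definition a topological index takes the place of the dimension. The inequality $\mu_k\le\lambda_k$ remains trivial, but the proofs of \eqref{eq:F} break down. They use the linear Dirichlet-to-Neumann map, or they add a solution of the Helmholtz equation to a combination of Dirichlet eigenfunctions and observe that the cross terms vanish. There is no such cancellation for $p\neq2$.

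Even the case $k=1$ is not settled in the literature. For $p=2$, the Szeg\H{o}--Weinberger inequality \cite{Szego,Weinberger} implies
\begin{equation}\label{eq:P}
\mu_2(\Omega)<\lambda_1(B),\qquad\text{where $B$ is a ball with }|B|=|\Omega|,
\end{equation}
and the Faber--Krahn inequality then gives $\mu_2(\Omega)<\lambda_1(\Omega)$. Brasco, Nitsch and Trombetti \cite[Section 1.1]{BNT} asked whether \eqref{eq:P} extends to $p\ne2$, and proved that it does when $\Omega$ is convex. The limiting case $p=\infty$ is discussed in \cite{EKNT}. We know of no earlier result on \eqref{eq:F} with $k\ge2$, $n\ge2$ and $p\neq2$.

In this paper, we obtain the following results for all $1<p<\infty$ and $n\ge2$.
\begin{itemize}
\item Inequality \eqref{eq:F} holds for every $k$ on every bounded convex domain (see Theorem \ref{thm:convex}).
\item Inequality \eqref{eq:P}, and hence $\mu_2<\lambda_1$, holds on every bounded open set (see Theorem \ref{thm:polya}).
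\item On a bounded $C^1$ domain with at least one normal line that is not a double normal, the shift can be taken of order $k^{1-1/n}$ for all large $k$ (see Theorem \ref{thm:growing}). On an arbitrary bounded $C^1$ domain, \eqref{eq:F} holds for all but $O(N^{1/n})$ of the indices $k\le N$ (see Theorem \ref{thm:density}).
\end{itemize}
We do not prove \eqref{eq:F} for every $k$ on nonconvex domains, and we do not prove the sharp Szeg\H{o}--Weinberger inequality.

Three ideas replace linearity. First, we move a family of Dirichlet test functions so that it sticks out of the domain on one side and leaves an empty region on the other. If the protruding parts can be discarded without increasing the energy, and the empty region carries a Neumann test function of negative energy, then the index goes up by one. Second, we show by reflection in hyperplanes that, on a convex domain, these two requirements can always be met together. Third, for \eqref{eq:P} we use Steiner symmetrization to control the $p$-th moments of linear functions, although for $p\ne2$ their best centers do not come from a single point of $\R^n$.

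Section \ref{sec:pre} contains the definitions and some standard facts. Convex domains are treated in Section \ref{sec:convex}, and inequality \eqref{eq:P} in Section \ref{sec:polya}. The results for $C^1$ domains are proved in Section \ref{sec:growing}.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and $\Omega\subset\R^n$ is a nonempty bounded open set. Functions in $W^{1,p}_0(\Omega)$ are extended by zero, and $\nu$ denotes the outer unit normal. We write
\[
\RQ(u)=\frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p}\qquad\text{and}\qquad
\E_\lambda(u;D)=\int_D\big(|\nabla u|^p-\lambda|u|^p\big).
\]

\begin{defn}[index]
Let $A=-A$ be a nonempty compact subset of a Banach space with $0\notin A$. We let $i(A)$ be either the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}, or the largest $k$ for which there is an odd continuous map $S^{k-1}\to A$. One of these two choices is fixed from now on.
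\end{defn}

We use only the following properties. They are found in \cite[Chapter 2]{PAO} for the first choice, and follow from the definition and the Borsuk--Ulam theorem for the second.
\begin{itemize}
\item[(I1)] If there is an odd continuous map $A\to A'$, then $i(A)\le i(A')$.
\item[(I2)] $i(S^{k-1})=k$.
\item[(I3)] The suspension $\Sigma A$, with the involution $[u,s]\mapsto[-u,-s]$ for $u\in A$ and $s\in[-1,1]$, satisfies $i(\Sigma A)\ge i(A)+1$.
\end{itemize}

\begin{defn}[variational eigenvalues]
For $k\ge1$, we set
\[
\lambda_k(\Omega)=\inf_{\substack{A\subset W_0^{1,p}(\Omega)\setminus\{0\}\\ i(A)\ge k}}\max_{u\in A}\RQ(u),\qquad
\mu_k(\Omega)=\inf_{\substack{A\subset W^{1,p}(\Omega)\setminus\{0\}\\ i(A)\ge k}}\max_{u\in A}\RQ(u),
\]
where $A$ is compact and symmetric.
\end{defn}

These are the sequences studied in \cite{PAO} and \cite{DR}, respectively. On Lipschitz domains they consist of eigenvalues of $-\Delta_p$, and for $p=2$ they are the usual spectra. We have $\mu_1=0$, and $\lambda_1$ is the minimum of $\RQ$ on $W^{1,p}_0(\Omega)\setminus\{0\}$. Taking for $A$ a circle in $\operatorname{span}\{1,u\}$ gives
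\begin{equation}\label{eq:mu2}
\mu_2(\Omega)\le\frac{\int_\Omega|\nabla u|^p}{\min_{c\in\R}\int_\Omega|u-c|^p}\qquad\text{for every nonconstant }u\in W^{1,p}(\Omega).
\end{equation}
The infimum of the right-hand side is the first nontrivial Neumann eigenvalue as defined in \cite{BNT}. It is this infimum that we estimate in Section \ref{sec:polya}.

\begin{remark}
Theorems \ref{thm:polya} and \ref{thm:density} do not use (I3), so they also hold for the eigenvalues defined by the Krasnoselskii genus. The genus does not satisfy (I3) in general, and we do not claim Theorems \ref{thm:convex} and \ref{thm:growing} for it.
\end{remark}

The following standard use of the suspension is the source of all our index shifts.

\begin{pro}\label{pro:join}
Let $A\subset W^{1,p}(\Omega)$ be compact and symmetric, and let $w_1,\ldots,w_l\in W^{1,p}(\Omega)$. Assume that $\E_\lambda(\cdot\,;\Omega)$ is negative on $A$ and at each $w_j$, that $uw_j=0$ for all $u\in A$, and that $w_jw_{j'}=0$ for $j\ne j'$. If $i(A)\ge k$, then $\mu_{k+l}(\Omega)<\lambda$.
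\end{pro}

\begin{proof}
The set $A_1=\{(1-|s|)u+sw_1:u\in A,\ |s|\le1\}$ is an odd continuous image of $\Sigma A$. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so
\[
\E_\lambda\big((1-|s|)u+sw_1;\Omega\big)=(1-|s|)^p\,\E_\lambda(u;\Omega)+|s|^p\,\E_\lambda(w_1;\Omega)<0 .
\]
Hence $0\notin A_1$ and $i(A_1)\ge k+1$. Now repeat with $w_2,\ldots,w_l$.
\end{proof}

The order of growth of the eigenvalues is well known \cite{Fri89,GP}.

\begin{pro}\label{pro:growth}
There are $c,C>0$, depending on $\Omega$ and $p$, such that $ck^{p/n}\le\lambda_k\le Ck^{p/n}$ for all $k$.
\end{pro}

\begin{proof}
For the upper bound, use the span of $k$ functions supported in disjoint balls of radius comparable to $k^{-1/n}$. For the lower bound, let $k\ge2$ and divide a fixed cube containing $\Omega$ into fewer than $k$ equal cubes of side comparable to $k^{-1/n}$. By (I1) and (I2), a set of index at least $k$ contains a function with mean zero on each small cube. Apply the Poincar\'e inequality on these cubes.
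\end{proof}

Next, we record the regularity that we need. Boundedness follows from Moser iteration (see \cite{Winkert}), the $C^1$ regularity from \cite[Theorems 1 and 2]{Lieberman}, and the last assertion from \cite[Theorem 5]{Vazquez}.

\begin{pro}\label{pro:reg}
Let $D$ be a bounded domain with smooth boundary, $a\in L^\infty(D)$ and $\varepsilon\ge0$. Let $0\le u\in W^{1,p}(D)\setminus\{0\}$ be a weak solution of $-\Delta_pu=au^{p-1}$, subject on each component of $\partial D$ either to $u=0$ or to $|\nabla u|^{p-2}\partial_\nu u=\varepsilon u^{p-1}$. Then $u\in C^1(\overline D)$, and so the boundary conditions hold pointwise. Moreover, $u>0$ in $D$, and $\partial_\nu u<0$ at every boundary point where $u=0$.
\end{pro}

Finally, we recall a comparison argument that goes back to D\'iaz and Sa\'a \cite{DS}.

\begin{pro}\label{pro:picone}
Let $F,G\in C^1(D)$ be positive weak solutions of $-\Delta_pF=aF^{p-1}$ and $-\Delta_pG=bG^{p-1}$ in an open set $D$, where $a,b\in L^\infty(D)$ and $a<b$. If $\{F>G\}$ is relatively compact in $D$, then it is empty.
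\end{pro}

\begin{proof}
Test the equations with $(F^p-G^p)_+F^{1-p}$ and $(F^p-G^p)_+G^{1-p}$, respectively, and subtract. This gives
\[
\int_{\{F>G\}}\big(L(F,G)+L(G,F)\big)=\int_{\{F>G\}}(a-b)(F^p-G^p),
\]
where $L(F,G)=|\nabla F|^p-|\nabla G|^{p-2}\nabla G\cdot\nabla(F^pG^{1-p})$. Picone's inequality \cite{AH} states that $L\ge0$. The right-hand side is negative unless the open set $\{F>G\}$ is empty.
\end{proof}

\section{Friedlander's inequality on convex domains}\label{sec:convex}

In this section, we prove the following theorem.

\begin{theorem}\label{thm:convex}
Let $K\subset\R^n$ be a bounded convex domain and $1<p<\infty$. Then
\[
\mu_{k+1}(K)\le\lambda_k(K)\qquad\text{for every }k\ge1 .
\]
\end{theorem}

The case $p=2$ is contained in \cite{Aviles,LW,Payne}, and the case $k=1$ in \cite{BNT}.

The main step is the next lemma. It says that if a translate of $K$ sticks out far enough to carry negative energy outside $K$, then the opposite translate uncovers enough of $K$ to carry negative energy inside. The proof is a two-point maximum principle. It is an analytic relative of the mirror coupling of reflected Brownian motions \cite{AB,Kendall}, applied here to one point inside $K$ and one point outside.

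\begin{lemma}[reflection lemma]\label{lemma:reflection}
Let $K$ be a bounded strictly convex domain with smooth boundary, and let $h\in\R^n$ and $\lambda>0$. Suppose that $\E_\lambda(v;\R^n\setminus K)<0$ for some $v\in W^{1,p}_0(K-h)$. Then there is $w\in W^{1,p}(K)$ such that
\[
w=0\ \text{ on }K\cap(K+h)\qquad\text{and}\qquad\E_\lambda(w;K)<0 .
\]
\end{lemma}

\begin{proof}
Let $B$ be an open ball containing the closures of $K$ and $K-h$, and let $D=B\setminus\overline K$. Fix $M>0$ and define the potentials
\[
V_{\rm in}=M\,1_{K+h},\qquad V_{\rm out}=M\,1_{\R^n\setminus(K-h)} .
\]
For small $\varepsilon\ge0$, consider
\begin{align*}
\alpha&=\min\Big\{\int_D\big(|\nabla f|^p+V_{\rm out}|f|^p\big):\ f\in W^{1,p}(D),\ f|_{\partial B}=0,\ \|f\|_{L^p(D)}=1\Big\},\\
\beta_\varepsilon&=\min\Big\{\int_K\big(|\nabla g|^p+V_{\rm in}|g|^p\big)-\varepsilon\int_{\partial K}|g|^p:\ g\in W^{1,p}(K),\ \|g\|_{L^p(K)}=1\Big\}.
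\end{align*}
Testing with $v$, we see that $\alpha\le\alpha_0:=\int_D|\nabla v|^p/\int_D|v|^p<\lambda$, and $\alpha_0$ does not depend on $M$.

Let $\varepsilon>0$, and let $f,g\ge0$ be minimizers. By Proposition \ref{pro:reg}, we have $f\in C^1(\overline D)$, $g\in C^1(\overline K)$, $g>0$ on $\overline K$, and
\begin{equation}\label{eq:bc}
\partial_\nu f=0\quad\text{and}\quad\partial_\nu g>0\qquad\text{on }\partial K,
\end{equation}
where $\nu$ is the outer normal of $K$. Extended by zero outside $B$, the function $f$ is continuous on $\R^n\setminus K$.

Let $\mathcal H$ be the set of hyperplanes that do not meet the open set $K$, and let $\sigma_H$ be the reflection in $H$. If $x\in\overline K$ and $H\in\mathcal H$, then $\sigma_Hx\notin K$. Furthermore,
\begin{equation}\label{eq:V}
V_{\rm in}(x)\le V_{\rm out}(\sigma_Hx).
\end{equation}
Indeed, otherwise $x\in K+h$ and $\sigma_Hx\in K-h$. By convexity, the midpoint of these two points would lie in $K$, whereas it lies on $H$.

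Define the continuous function
\[
Q(x,H)=\frac{f(\sigma_Hx)}{g(x)},\qquad(x,H)\in\overline K\times\mathcal H .
\]
It vanishes unless $H$ meets $\overline B$, so it attains a maximum $Q_*$. Taking $H$ tangent to $K$ and $x\in K$ close to $H$, we see that $Q_*>0$.

\medskip
\textbf{Claim 1.} $Q(x,H)<Q_*$ for all $x\in\partial K$ and $H\in\mathcal H$.
\medskip

Suppose that $Q(x,H)=Q_*$ with $x\in\partial K$. Write $z=\sigma_Hx$, $\nu=\nu(x)$ and $x_s=x-s\nu$, and note that $f(z)>0$.

If $x\in H$, then $H$ is the tangent hyperplane at $x$, and $Q(x_s,H)=f(x+s\nu)/g(x-s\nu)$. By \eqref{eq:bc}, this has a positive right derivative at $s=0$, a contradiction.

If $x\notin H$, then $z\neq x$. The functions
\[
a(y)=|z-y|^2-|x-y|^2\qquad\text{and}\qquad b(y)=\nu\cdot(x-y)
\]
are nonnegative on $\overline K$. By strict convexity, $b$ vanishes on $\overline K$ only at $y=x$, where $a>0$. Hence $a+b\ge\gamma$ on $\overline K$ for some $\gamma>0$. For small $s>0$ and all $y\in\overline K$, we obtain
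\[
|z-y|^2-|x_s-y|^2=a(y)+2s\,b(y)-s^2\ge2s\gamma-s^2>0 .
\]
Thus the perpendicular bisector $H_s$ of $x_s$ and $z$ belongs to $\mathcal H$. By \eqref{eq:bc}, we have $Q(x_s,H_s)=f(z)/g(x_s)>f(z)/g(x)=Q_*$ for small $s>0$. This contradiction proves Claim 1.

\medskip
\textbf{Claim 2.} $\beta_\varepsilon\le\alpha$.
\medskip

Let $Q(x_0,H_0)=Q_*$, and put $F=f\circ\sigma_{H_0}$. By Claim 1, we can choose $0<t<Q_*$ such that $G=tg$ satisfies $F<G$ on $\partial K$. Then $\{x\in K:F(x)>G(x)\}$ contains $x_0$ and is relatively compact in the open set $\{x\in K:F(x)>0\}$. On the latter set,
\[
-\Delta_pF=(\alpha-V_{\rm out}\circ\sigma_{H_0})F^{p-1}\qquad\text{and}\qquad-\Delta_pG=(\beta_\varepsilon-V_{\rm in})G^{p-1}.
\]
If $\alpha<\beta_\varepsilon$, then the first coefficient is smaller than the second by \eqref{eq:V}, which contradicts Proposition \ref{pro:picone}. This proves Claim 2.

\medskip
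The trace inequality gives $\beta_\varepsilon\ge(1-C\varepsilon)\beta_0-C\varepsilon$, and therefore $\beta_0\le\alpha\le\alpha_0$. So for every $M$ there is $g_M$ with $\|g_M\|_{L^p(K)}=1$ and
\[
\int_K|\nabla g_M|^p+M\int_{K\cap(K+h)}|g_M|^p\le\alpha_0 .
\]
Along a sequence $M\to\infty$, these functions converge weakly in $W^{1,p}(K)$ and strongly in $L^p(K)$. The limit $w$ vanishes on $K\cap(K+h)$ and satisfies $\E_\lambda(w;K)\le\alpha_0-\lambda<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We may assume that $0\in K$. Suppose first that $K$ is strictly convex with smooth boundary. Let $\lambda>\lambda_k(K)$, and choose $A\subset W^{1,p}_0(K)$ with $i(A)\ge k$ and $\max_A\RQ<\lambda$. Replacing each $u\in A$ by $u(\cdot/r)$ with $r<1$ close to $1$, we may assume that all $u\in A$ are supported in $r\overline K$. Fix a vector $e\ne0$ so short that $r\overline K\pm e\subset K$.

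Call a vector $h$ \emph{good} if
\[
\E_\lambda(v;\R^n\setminus K)\ge0\qquad\text{for all }v\in W^{1,p}_0(K+h).
\]
The zero vector is good. If $K+h$ is disjoint from $K$, then $h$ is not good, as a translate of any $u\in A$ shows. Let $j\ge1$ be the smallest integer for which $je$ or $-je$ is not good. After replacing $e$ by $-e$ if necessary, $-je$ is not good, while $(j-1)e$ is good.

For $u\in A$, let $v=u(\cdot-(j-1)e)$ and $Tu=v|_K$. Since $(j-1)e$ is good,
\[
\E_\lambda(Tu;K)=\E_\lambda(u;K)-\E_\lambda(v;\R^n\setminus K)<0 .
\]
In particular $Tu\ne0$, and $i(T(A))\ge k$ by (I1). The support of $v$ lies in $r\overline K+(j-1)e\subset K+je$. Since $-je$ is not good, Lemma \ref{lemma:reflection} provides $w\in W^{1,p}(K)$ that vanishes on $K\cap(K+je)$ and has $\E_\lambda(w;K)<0$. Proposition \ref{pro:join} gives $\mu_{k+1}(K)<\lambda$. Letting $\lambda\downarrow\lambda_k(K)$ finishes this case.

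Now let $K$ be any bounded convex domain, and let $\frac12<r<1$. There is a strictly convex domain $K_r$ with smooth boundary such that $rK_r\subset K\subset K_r$ (see \cite[Section 3.4]{Schneider}). For $u\in W^{1,p}(K_r)$, the identity $u(x)-u(rx)=\int_r^1x\cdot\nabla u(sx)\,ds$ yields
\[
\|u\|_{L^p(K)}\ge r^{n/p}\|u(r\,\cdot)\|_{L^p(K_r)}\ge r^{n/p}\|u\|_{L^p(K_r)}-C(1-r)\|\nabla u\|_{L^p(K_r)},
\]
with $C$ independent of $r$ and $u$. Let $\lambda>\lambda_k(K)$. By the first case, $\mu_{k+1}(K_r)\le\lambda_k(K_r)\le\lambda_k(K)<\lambda$. Restricting a corresponding set of test functions from $K_r$ to $K$, we get
\[
\mu_{k+1}(K)\le\lambda\big(r^{n/p}-C(1-r)\lambda^{1/p}\big)^{-p}
\]
for $r$ close to $1$. Let $r\to1$, and then $\lambda\downarrow\lambda_k(K)$.
\end{proof}

\section{P\'olya's inequality on arbitrary open sets}\label{sec:polya}

For $k=1$, no assumption on the shape is needed.

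\begin{theorem}\label{thm:polya}
Let $\Omega\subset\R^n$ be a bounded open set, $n\ge2$ and $1<p<\infty$. If $B$ is a ball with $|B|=|\Omega|$, then
\[
\mu_2(\Omega)<\lambda_1(B)\le\lambda_1(\Omega).
\]
\end{theorem}

The second inequality is the Faber--Krahn inequality. The first is \cite[Section 3]{BNT} when $\Omega$ is convex, where convexity gives the sign of a boundary term. We argue differently. By scaling, we let $B$ be the unit ball, and we write
\begin{equation}\label{eq:m}
m(p,n)=\frac1{|B|}\int_B|x_1|^p\,dx=\frac{\Gamma(\frac{p+1}2)\,\Gamma(\frac n2+1)}{\sqrt\pi\,\Gamma(\frac{n+p}2+1)} .
\end{equation}

We prepare four lemmas. The first one uses linear test functions, as is classical for $p=2$. The convexity argument in its proof is that of shadow systems \cite{CG,RS}.

\begin{lemma}\label{lemma:moment}
If $|\Omega|=|B|$, then $\mu_2(\Omega)\le1/m(p,n)$.
\end{lemma}

\begin{proof}
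For a bounded measurable set $S$ and $e\in S^{n-1}$, let
\[
I_S(e)=\min_{c\in\R}\int_S|x\cdot e-c|^p\,dx .
\]
We claim that Steiner symmetrization does not increase the mean of $I_S$ over the sphere. Let $S^*$ be the symmetral of $S$ with respect to $\{x_n=0\}$. For $e=(e',e_n)$, put $\bar e=(e',-e_n)$, and let $c$ and $\bar c$ be the optimal constants for $I_S(e)$ and $I_S(\bar e)$.

Fix $x'\in\R^{n-1}$, and suppose that the fiber $S_{x'}\subset\R$ has measure $2a>0$. Let $q:(-a,a)\to\R$ be the increasing map that carries Lebesgue measure to Lebesgue measure on $S_{x'}$. Then $r(t)=\frac12(q(t)-q(-t))$ is odd, and $|r(t)|\ge|t|$. Substitute $s=q(t)$ in the first integral below and $s=q(-t)$ in the second. With $y=x'\cdot e'-\frac12(c+\bar c)$, convexity gives
\begin{align*}
\int_{S_{x'}}|x'\cdot e'+e_ns-c|^p\,ds+\int_{S_{x'}}|x'\cdot e'-e_ns-\bar c|^p\,ds
&\ge2\int_{-a}^a|y+e_nr(t)|^p\,dt\\
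&\ge2\int_{-a}^a|y+e_nt|^p\,dt .
\end{align*}
The last step holds because $|y+z|^p+|y-z|^p$ increases with $|z|$. Integrating in $x'$, we get $I_S(e)+I_S(\bar e)\ge2I_{S^*}(e)$, which proves the claim.

There is a sequence of successive Steiner symmetrals of $\Omega$, with respect to hyperplanes through the origin, that converges in measure to $B$ \cite[Appendix]{BLL}. These sets stay in a fixed ball, so the corresponding functions $I$ converge uniformly to $I_B\equiv|B|\,m(p,n)$. Hence $I_\Omega(e)\ge|\Omega|\,m(p,n)$ for some $e$. Apply \eqref{eq:mu2} with $u=x\cdot e$.
\end{proof}

We turn to lower bounds for $\lambda_1(B)$. The first bound below is known (see \cite{BEZ}), and the second is a standard application of H\"older's inequality.

\begin{lemma}\label{lemma:ball}
We have $\lambda_1(B)>n(p')^{p-1}$ and $\lambda_1(B)>1/T(p,n)$, where
\[
T(p,n)=\int_0^1r^{n-1}\Big(\int_r^1s^{-\frac{n-1}{p-1}}\,ds\Big)^{p-1}dr .
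\]
In particular, $\lambda_1(B)>np$ if $p\le2$.
\end{lemma}

\begin{proof}
Let $\phi(r)$ be the radial first eigenfunction with $\phi(0)=1$, and let $\lambda=\lambda_1(B)$. It is strictly decreasing, and
\[
r^{n-1}|\phi'(r)|^{p-1}=\lambda\int_0^rs^{n-1}\phi^{p-1}\,ds<\frac{\lambda r^n}{n}.
\]
Hence $1=\int_0^1|\phi'|<(\lambda/n)^{1/(p-1)}/p'$, which is the first bound. For $0<r<1$, H\"older's inequality gives
\[
\phi(r)^p<\Big(\int_0^1|\phi'|^ps^{n-1}\,ds\Big)\Big(\int_r^1s^{-\frac{n-1}{p-1}}\,ds\Big)^{p-1}.
\]
Integrating against $r^{n-1}dr$ yields the second bound. Finally, if $x=p-1\le1$, then $x^x(1+x)^{1-x}\le x^2+(1-x^2)=1$ by the weighted AM--GM inequality. This says that $(p')^{p-1}\ge p$.
\end{proof}

To compare $T$ with $m$, we need an inequality for the Gamma function. For $0<b<c$ and $a>0$, define
\[
q(a)=1+\frac{c-b}a,\qquad P(a)=a^{q(a)}\,\frac{\Gamma(b/a+q(a))}{\Gamma(b/a)} .
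\]
If $q(a)$ is an integer, then $P(a)=b(b+a)(b+2a)\cdots c$.

\begin{lemma}\label{lemma:gamma}
If $0<a\le a'$, then $P(a)\ge P(a')\,(bc)^{(q(a)-q(a'))/2}$.
\end{lemma}

\begin{proof}
Malmsten's formula for $\log\Gamma$, together with $\log x=\int_0^\infty(e^{-t}-e^{-xt})\,dt/t$, gives
\begin{align*}
\log P(a)&=\int_0^\infty\Big(q(a)e^{-t}-\frac{e^{-bt}-e^{-(c+a)t}}{1-e^{-at}}\Big)\frac{dt}t\\
&=\int_0^\infty\Big(q(a)e^{-t}-\frac{e^{-bt}+e^{-ct}}2-\frac{e^{-bt}-e^{-ct}}2\coth\frac{at}2\Big)\frac{dt}t .
\end{align*}
Let $d=q(a)-q(a')\ge0$. Since $\coth y-1/y$ is increasing and $y\mapsto e^{-yt}$ is convex, we have
\[
\coth\frac{at}2-\coth\frac{a't}2\le\frac{2d}{(c-b)t}\qquad\text{and}\qquad\frac{e^{-bt}-e^{-ct}}{(c-b)t}\le\frac{e^{-bt}+e^{-ct}}2 .
\]
Therefore
\[
\log\frac{P(a)}{P(a')}\ge d\int_0^\infty\Big(e^{-t}-\frac{e^{-bt}+e^{-ct}}2\Big)\frac{dt}t=\frac d2\log(bc).\qedhere
\]
\end{proof}

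\begin{lemma}\label{lemma:constants}
If $p\ge2$ or $n\ge3$, then $\lambda_1(B)\,m(p,n)>1$.
\end{lemma}

\begin{proof}
We use \eqref{eq:m} to define $m(p,n)$ for real $n$. The function $\psi=\Gamma'/\Gamma$ satisfies $\psi'(y)=\sum_{j\ge0}(y+j)^{-2}<1/(y-\frac12)$ for $y>\frac12$. Hence
\begin{align*}
-\partial_n\log m&=\tfrac12\Big(\psi\big(\tfrac{n+p}2+1\big)-\psi\big(\tfrac n2+1\big)\Big)<\frac p{2n},\\
-\partial_p\log m&=\tfrac12\Big(\psi\big(\tfrac{n+p}2+1\big)-\psi\big(\tfrac{p+1}2\big)\Big)<\frac{n+1}{2p}.
\end{align*}
In other words,
\begin{equation}\label{eq:mono}
n^{p/2}\,m(p,n)\ \text{ increases with }n,\qquad p^{(n+1)/2}\,m(p,n)\ \text{ increases with }p .
\end{equation}

Suppose that $p<2$ and $n\ge3$. By Lemma \ref{lemma:ball} and \eqref{eq:mono},
\[
\lambda_1(B)\,m(p,n)>pn\,m(p,n)\ge3p\,m(p,3)=\frac{9p}{(p+1)(p+3)}>1 .
\]

Suppose now that $p\ge2$. By Lemma \ref{lemma:ball}, it suffices to prove that $m/T\ge1$. The duplication formula gives $m(s,s)=2^{-s}$. Consequently,
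\begin{equation}\label{eq:diag}
\frac{s^s\,m(s,s)}{\Gamma(s)}=\frac{(s/2)^s}{\Gamma(s)}\ge1\qquad\text{for }s\ge2,
\end{equation}
because equality holds at $s=2$ and $1+\log(s/2)>\log s>\psi(s)$. Since $T(p,p)=\Gamma(p)/p^p$, this settles the case $p=n$.

If $p\ne n$, put $b=\min\{n,p\}$, $c=\max\{n,p\}$ and $a=(c-b)/(p-1)$, so that $q(a)=p$. The substitution $r=e^{-t}$ gives
\[
T(p,n)=\int_0^\infty e^{-bt}\Big(\frac{1-e^{-at}}a\Big)^{p-1}dt=\frac{\Gamma(p)}{P(a)} .
\]
If $p<n$, we apply Lemma \ref{lemma:gamma} with $a'=n-p\ge a$, for which $q(a')=2$ and $P(a')=np$. Using \eqref{eq:mono}, we get
\[
\frac{m(p,n)}{T(p,n)}\ge\frac{(np)^{p/2}\,m(p,n)}{\Gamma(p)}\ge\frac{p^p\,m(p,p)}{\Gamma(p)} .
\]
If $p>n$, we take $a'=1\ge a$, for which $q(a')=p-n+1$ and $P(a')=\Gamma(p+1)/\Gamma(n)$. Using \eqref{eq:mono} again, we get
\[
\frac{m(p,n)}{T(p,n)}\ge\frac{p\,(np)^{(n-1)/2}\,m(p,n)}{\Gamma(n)}\ge\frac{n^n\,m(n,n)}{\Gamma(n)} .
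\]
In both cases, \eqref{eq:diag} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polya}]
By Lemmas \ref{lemma:moment} and \ref{lemma:constants}, only the case $n=2$, $1<p<2$ remains. Here $|\Omega|=\pi$, and we use the inequality form of Crofton's formula for the cubes of chords (cf.\ \cite[Chapter 4]{Santalo}).

Let $e_\theta=(\cos\theta,\sin\theta)$, and let $\Omega_{\theta,s}\subset\R$ be the section of $\Omega$ by the line $x\cdot e_\theta=s$, parametrized by arc length. A measurable set $S\subset\R$ satisfies $\int_S\int_S|t-t'|\,dt\,dt'\ge|S|^3/3$, as its increasing parametrization shows. Polar coordinates for the difference of two points give
\[
|\Omega|^2=\int_0^\pi\!\int_\R\int_{\Omega_{\theta,s}}\int_{\Omega_{\theta,s}}|t-t'|\,dt\,dt'\,ds\,d\theta\ge\frac13\int_0^\pi\!\int_\R|\Omega_{\theta,s}|^3\,ds\,d\theta .
\]
So there is $\theta$ for which the probability density $f(s)=|\Omega_{\theta,s}|/\pi$ satisfies $\int_\R f^3\le3/\pi^2$. Consider the Lipschitz function
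\[
\tau(x)=2\int_{-\infty}^{x\cdot e_\theta}f(s)\,ds-1 .
\]
With respect to the probability measure $dx/\pi$ on $\Omega$, it is uniformly distributed on $[-1,1]$, and
\[
\frac1\pi\int_\Omega|\nabla\tau|^2=4\int_\R f^3\le\kappa^2,\qquad\text{where }\kappa=\frac{2\sqrt3}\pi<1.11 .
\]
Let $g\in C^1([-1,1])$ be odd and nonzero. For $u=g\circ\tau$, the optimal constant in \eqref{eq:mu2} is $c=0$, by symmetry and convexity. H\"older's inequality then gives
\begin{equation}\label{eq:plane}
\mu_2(\Omega)\le\kappa^p\,\Big(\int_0^1|g'|^{\frac{2p}{2-p}}\Big)^{\frac{2-p}2}\Big/\int_0^1|g|^p .
\end{equation}

If $\frac32\le p<2$, we take $g(t)=t$ and obtain $\mu_2\le(p+1)\kappa^p$. This bound is convex in $p$, is less than $3$ at $p=\frac32$, and is less than $4$ at $p=2$. Hence $\mu_2<2p<\lambda_1(B)$ by Lemma \ref{lemma:ball}.

If $1<p\le\frac32$, we take $g'(t)=(1-|t|)^{(2-p)/p}$. Then $\int_0^1|g'|^{2p/(2-p)}=\frac13$, and $\int_0^1g^p\ge(\int_0^1g)^p=(p/(p+2))^p$. So \eqref{eq:plane} gives
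\[
\mu_2(\Omega)\le\frac13\Big(\frac6\pi\Big)^p\Big(1+\frac2p\Big)^p .
\]
The concave function $p\log(1+2/p)$ lies below its tangent at $p=1$, that is, $(1+2/p)^p\le3\,(3e^{-2/3})^{p-1}$. Since $6/\pi<e^{2/3}<2$ and $p'\ge3$, we conclude that
\[
\mu_2(\Omega)\le\frac6\pi\,3^{p-1}<2(p')^{p-1}<\lambda_1(B).\qedhere
\]
\end{proof}

\section{Growing index shifts on $C^1$ domains}\label{sec:growing}

In this section, $\Omega$ is a bounded domain with $C^1$ boundary, not necessarily convex. All constants may depend on $\Omega$ and $p$.

\begin{defn}[double normal]
The normal line $y_0+\R\,\nu(y_0)$ at $y_0\in\partial\Omega$ is a \emph{double normal} if it contains a point $y\in\partial\Omega$ with $\nu(y)=-\nu(y_0)$.
\end{defn}

\begin{theorem}\label{thm:growing}
Suppose that some normal line of $\Omega$ is not a double normal. Then there are $c>0$ and $k_0$ such that
\[
\mu_{k+\lfloor ck^{1-1/n}\rfloor}(\Omega)<\lambda_k(\Omega)\qquad\text{for all }k\ge k_0 .
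\]
\end{theorem}

\begin{theorem}\label{thm:density}
For every bounded $C^1$ domain $\Omega$, there is $C>0$ such that
\[
\#\{k\le N:\ \mu_{k+l}(\Omega)\ge\lambda_k(\Omega)\}\le C\,l\,N^{1/n}\qquad\text{for all integers }1\le l\le N .
\]
\end{theorem}

For $p=2$, growing shifts were obtained by Safarov and Filonov \cite{SF} and by Freitas and Gama \cite{FG}. In that case the exponent $1-1/n$ is optimal whenever the two-term Weyl formula holds \cite{FG}.

\begin{remark}
If $\Omega$ is convex and all its normals are double, then its width function has zero gradient almost everywhere on the sphere, so $\Omega$ has constant width. Thus Theorem \ref{thm:growing} applies to all other convex $C^1$ domains. It does not apply to balls, which are covered by Theorem \ref{thm:convex}, or to spherical shells.
\end{remark}

We replace the translations of Section \ref{sec:convex} by small expanding deformations. Define $\ell>0$ by
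\[
\ell^{\,p}=\inf\Big\{\int_0^1|\varphi'|^p\Big/\int_0^1|\varphi|^p:\ \varphi\in W^{1,p}(0,1)\setminus\{0\},\ \varphi(1)=0\Big\}.
\]
Fix an open ball $U\supset\overline\Omega$. In the next two lemmas, $X$ is a smooth vector field on $\R^n$, $\omega$ is a large parameter, and $\Phi(x)=x+X(x)/\omega$.

\begin{lemma}\label{lemma:push}
Suppose that $X\cdot\nu<\ell$ on $\partial\Omega$, and that there is $\theta>0$ with $\xi\cdot DX(x)\xi\ge\theta|\xi|^2$ for all $x\in U$ and $\xi\in\R^n$. Then, for all large $\omega$, there is a bounded linear map $T:W^{1,p}_0(\Omega)\to W^{1,p}(\Omega)$ such that $Tu=0$ outside $\Phi(\Omega)$, and
\[
\E_{\omega^p}(Tu;\Omega)<0\qquad\text{whenever }u\ne0\text{ and }\RQ(u)\le(\omega+\theta/2)^p .
\]
\end{lemma}

\begin{proof}
The map $\Phi$ is strictly monotone on $U$, and all singular values of $D\Phi$ are at least $1+\theta/\omega$. In particular, $\Phi$ is a diffeomorphism of $U$ onto its image. Let $J=\det D\Phi$. Define $v\in W^{1,p}_0(\Phi(\Omega))$ by $v\circ\Phi=J^{-1/p}u$, and put $Tu=v|_\Omega$. Since $|\nabla\log J|\le C/\omega$ on $\Omega$, we have
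\[
\|v\|_p=\|u\|_p,\qquad\|\nabla v\|_p\le\frac{\|\nabla u\|_p+C\omega^{-1}\|u\|_p}{1+\theta/\omega}.
\]
If $\RQ(u)\le(\omega+\theta/2)^p$ and $C/\omega<\theta/2$, it follows that $\E_{\omega^p}(v;\R^n)<0$. So it remains to prove
\begin{equation}\label{eq:outside}
\E_{\omega^p}(v;\R^n\setminus\Omega)\ge0 .
\end{equation}
By density, we may assume that $v\in C_c^\infty(\Phi(\Omega))$.

Choose a smooth vector field $\eta$ on $\R^n$ that has unit length on $\partial\Omega$ and is so close to $\nu$ there that
\[
\eta\cdot\nu>0\qquad\text{and}\qquad\frac{X\cdot\nu}{\eta\cdot\nu}<b\quad\text{on }\partial\Omega,
\]
for some $b\in(0,\ell)$. For small $s_0$, the map $(y,s)\mapsto y+s\eta(y)$ is a $C^1$ diffeomorphism of $\partial\Omega\times(-s_0,s_0)$ onto a neighborhood of $\partial\Omega$, in which $\Omega$ is given by $s<0$. Its Jacobian is $(\eta\cdot\nu)(y)\,(1+O(s))$. The coordinate $s$ is a $C^1$ function of $x$, with gradient $\nu/(\eta\cdot\nu)$ on $\partial\Omega$.

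If $x\in\Omega$ and $\Phi(x)\notin\Omega$, then $x$ is within $O(1/\omega)$ of $\partial\Omega$. For large $\omega$, the mean value theorem therefore gives $0\le s(\Phi(x))<b/\omega$. Thus, outside $\Omega$, the function $v$ vanishes except in the layer $0\le s<b/\omega$. By the definition of $\ell$, for every $y\in\partial\Omega$,
\[
\omega^p\int_0^{b/\omega}|v(y+s\eta(y))|^p\,ds\le\Big(\frac b\ell\Big)^p\int_0^{b/\omega}|\nabla v(y+s\eta(y))|^p\,ds .
\]
Multiply by $\eta\cdot\nu$ and integrate over $\partial\Omega$. Since $(b/\ell)^p(1+O(1/\omega))<1$ for large $\omega$, we obtain \eqref{eq:outside}.
\end{proof}

\begin{lemma}\label{lemma:bumps}
Suppose that $X\cdot\nu<-\ell$ at some point of $\partial\Omega$. Then there is $c>0$ such that, for all large $\omega$, there are at least $c\,\omega^{n-1}$ Lipschitz functions $w_j$ with pairwise disjoint supports that vanish on $\Phi(\Omega)$ and satisfy $\E_{\omega^p}(w_j;\Omega)<0$.
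\end{lemma}

\begin{proof}
Choose $a'>a>\ell$ and a nonempty relatively open set $\Gamma\subset\partial\Omega$ on which $X\cdot\nu\le-a'$. Since $a>\ell$, there is a Lipschitz function $\varphi$ on $\R$, supported in $[-a,1]$, with $\int_{-a}^0|\varphi'|^p<\int_{-a}^0|\varphi|^p$. Take $0\neq\chi\in C_c^\infty(\R^{n-1})$. For sufficiently small $\delta>0$, the function $W(\xi)=\chi(\delta\xi')\varphi(\xi_n)$ satisfies
\[
\int_{\{\xi_n<0\}}\big(|\nabla W|^p-|W|^p\big)<0 .
\]
Fix $\delta$, and choose $L$ so that $W$ is supported in $\{|\xi|<L\}$. For $y\in\Gamma$, let $O_y$ be an orthogonal map sending $\nu(y)$ to the $n$-th coordinate vector, and put $w_y(x)=W(\omega O_y(x-y))$.

Since $\partial\Omega$ is $C^1$ and compact, the sets $\omega O_y(\Omega-y)$ converge locally in measure to $\{\xi_n<0\}$ as $\omega\to\infty$, uniformly in $y$. Hence $\E_{\omega^p}(w_y;\Omega)<0$ for large $\omega$.

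If $x\in\Omega$ and $|\Phi(x)-y|<L/\omega$, then $|x-y|=O(1/\omega)$, and so $\omega(x-y)\cdot\nu(y)\le o(1)$ uniformly. Therefore
\[
\omega(\Phi(x)-y)\cdot\nu(y)\le X(y)\cdot\nu(y)+o(1)<-a,
\]
which shows that $w_y=0$ on $\Phi(\Omega)$. Finally, $\Gamma$ contains at least $c\,\omega^{n-1}$ points at mutual distances greater than $2L/\omega$, and the corresponding functions $w_y$ have disjoint supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
Choose coordinates $x=(x_1,x')$ such that $0\in\partial\Omega$, $\nu(0)=-e_1$, and the normal line at $0$ is not a double normal. Then the compact set $Z=\{y\in\partial\Omega:\nu(y)=e_1\}$ does not meet the $x_1$-axis. Take $C_0\ge2\sup_U|x_1|$, and define
\[
Y(x)=\big(-|x'|^2,\ (2x_1+C_0)\,x'\big)+\delta x .
\]
The symmetric part of $DY$ is $\operatorname{diag}(0,\,2x_1+C_0,\ldots,2x_1+C_0)+\delta I$, which is at least $\delta I$ on $U$. Fix $\delta>0$ so small that $Y\cdot\nu=-|x'|^2+\delta x_1<0$ on $Z$. Then $Y\cdot\nu<0$ on an open neighborhood of $Z$ in $\partial\Omega$, and outside this neighborhood $e_1\cdot\nu$ is bounded away from $1$. So, for small $\varepsilon>0$, the field $e_1+\varepsilon Y$ satisfies
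\[
\max_{\partial\Omega}\,(e_1+\varepsilon Y)\cdot\nu<1\qquad\text{and}\qquad(e_1+\varepsilon Y(0))\cdot\nu(0)=-1 .
\]
For $t$ slightly larger than $\ell$, the field $X=t(e_1+\varepsilon Y)$ therefore satisfies the assumptions of both Lemma \ref{lemma:push} and Lemma \ref{lemma:bumps}, with $\theta=t\varepsilon\delta$.

Let $k$ be large, and put $\omega=\lambda_k^{1/p}-\theta/4$. There is $A\subset W^{1,p}_0(\Omega)$ with $i(A)\ge k$ and $\max_A\RQ\le(\omega+\theta/2)^p$. Applying Proposition \ref{pro:join} to $T(A)$ and the functions $w_j$, we get
\[
\mu_{k+l}<\omega^p<\lambda_k\qquad\text{for some }l\ge c\,\omega^{n-1}.
\]
By Proposition \ref{pro:growth}, $\omega^{n-1}$ is at least a constant multiple of $k^{1-1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The field $X(x)=\theta x$ satisfies the assumptions of Lemma \ref{lemma:push} if $\theta>0$ is small. With $\omega$ and $A$ as in the preceding proof, the set $T(A)$ shows that
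\[
\mu_k^{1/p}\le\lambda_k^{1/p}-\theta/4\qquad\text{for all }k\ge k_0 .
\]
So if $k\ge k_0$ and $\mu_{k+l}\ge\lambda_k$, then $\mu_{k+l}^{1/p}-\mu_k^{1/p}\ge\theta/4$. On the other hand, Proposition \ref{pro:growth} gives
\[
\sum_{k=1}^N\big(\mu_{k+l}^{1/p}-\mu_k^{1/p}\big)\le l\,\mu_{N+l}^{1/p}\le l\,\lambda_{2N}^{1/p}\le C\,l\,N^{1/n},
\]
and all terms of the sum are nonnegative. Hence at most $k_0+4C\theta^{-1}lN^{1/n}$ indices $k\le N$ satisfy $\mu_{k+l}\ge\lambda_k$.
\end{proof}

\end{document}
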